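\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\into}{\int_\Omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Time decay by extinction]{Time decay by extinction for parabolic equations\\ with superlinear first order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Magliocca and Porretta on the Dirichlet problem for $u_t-\dive(A(t,x)Du)=|Du|^q$, $1<q<2$, with measurable coefficients and data in the optimal Lebesgue space. Existence, uniqueness, short time smoothing and exponential decay are all derived from one lemma. If the solution is cut at a level which rises with unit speed, a convex integral of the part above that level satisfies $y'\le-c\,y^{1-2/(N+4)}$, and so it vanishes in finite time.

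The proof uses neither Moser or De Giorgi iteration nor renormalized solutions, and it treats $L^1$ data together with all the others. It applies to nonlinear operators as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set, $N>2$, and let $Q_T=(0,T)\times\Omega$. Our model is the viscous Hamilton--Jacobi problem
\begin{equation}\label{mod}
\begin{cases}
u_t-\dive(A(t,x)Du)=|Du|^q&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,x)=u_0(x)&\text{in }\Omega,
\end{cases}
\end{equation}
where $1<q<2$ and $A$ is a bounded measurable matrix with $A(t,x)\xi\cdot\xi\ge\alpha|\xi|^2$, $\alpha>0$. The scaling of the equation singles out the Lebesgue exponent
\[
\si_q=\frac{N(q-1)}{2-q},
\]
which exceeds $1$ exactly when $q>2-\frac N{N+1}$.

For the Laplacian, the role of $\si_q$ was brought out by Ben-Artzi, Souplet and Weissler \cite{BASW}, and exponential decay was proved in \cite{BDL,PZ}. These works rely on gradient bounds which are not available for measurable coefficients. That case was settled by Magliocca and Porretta \cite{MP}; see \cite{M2,LM} for extensions to the $p$-Laplacian. Their proof passes from a bound in $L^{\si_q}$ to bounds in every $L^r$, and from these to $L^\infty$ by a Moser iteration taken from \cite{P2}. Data in $L^1$ are handled separately, in the framework of renormalized solutions, and existence is quoted from \cite{M}.

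The purpose of this note is to prove their main result, \cite[Theorem 1.1]{MP}, from a single differential inequality. A \emph{weak solution} with datum $u_0\in L^\si(\Omega)$ is a function
\[
u\in C([0,T];L^\si(\Omega))\cap L^2_{loc}((0,T);H^1_0(\Omega))
\]
which solves the equation in the sense of distributions and satisfies $u(0)=u_0$. We allow $T=\infty$, and then $[0,T]$ means $[0,\infty)$.

\begin{theorem}[Magliocca--Porretta]\label{main}
Let $1<q<2$, $q\ne2-\frac N{N+1}$, let $\si=\max\{1,\si_q\}$ and $u_0\in L^\si(\Omega)$. Then:
\begin{enumerate}[(i)]
\item problem \eqref{mod} has exactly one weak solution $u$;
\item for every $r\in[\si,\infty]$,
\begin{equation}\label{short}
\|u(t)\|_{L^r(\Omega)}\le C_0\,t^{-\frac N2\left(\frac1\si-\frac1r\right)}\qquad\text{for }0<t\le1;
\end{equation}
\item for large times,
\begin{equation}\label{long}
\|u(t)\|_{L^\infty(\Omega)}\le C_1\,e^{-\lambda_1t}\qquad\text{for }t\ge1.
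\end{equation}
\end{enumerate}
The constants do not depend on $T$, and they are uniform for $u_0$ in a compact subset of $L^\si(\Omega)$.
\end{theorem}

Here $\lambda_1$ is the bottom of the Rayleigh quotient of the operator, see \eqref{lambda}. For $A=I$ it is the first Dirichlet eigenvalue of $\Omega$.

The mechanism of the proof is best seen on the heat equation. Put $v=(u-t)_+$ and $y=\into v^2$. The motion of the level produces an absorption term in the energy identity:
\[
\tfrac12\,y'+\into|Dv|^2+\into v=0.
\]
By Nash's inequality the two integrals add up to at least $c\,y^{1-2/(N+4)}$. Hence $y(1)=0$ if $y(0)$ is small, which means that $u(1)\le1$. After scaling, this is the $L^2$--$L^\infty$ estimate. We show that the same computation works for \eqref{mod} in $L^\si$, once $v^2$ is replaced by a suitable convex function. The absorption term controls $|Du|^q$ where $v$ is small, and the diffusion controls it elsewhere.

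Several ideas come from earlier work. From \cite{MP} we take the use of the smallness of $(u-k)_+$, propagated by continuity, to absorb the gradient term (compare \cite{GMP} for stationary problems), and the test function suited to $L^1$ data. The first two steps of Section \ref{asym} are a quantitative form of \cite[Section 3.2]{MP}. Uniqueness follows by the convexity argument of \cite{BaPo,LePo}, as in \cite[Section 6]{MP}. Extinction through a sublinear differential inequality is the classical energy method \cite{ADS}; see \cite{CG} for its use with Nash's inequality. Time dependent barriers enter the variational $L^\infty$ estimates of Ouyang and Silvestre \cite{OS} for the Boltzmann equation, and Tilli \cite{Ti} replaced De Giorgi's iteration by a differential inequality in the elliptic case. Our contribution is Lemma \ref{key}, in which one functional gives the $L^\si$ and the $L^\infty$ bound together for the whole range of $q$, and the reduction of the theorem to that lemma.

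The argument covers the more general problem
\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t-\dive a(t,x,u,Du)=H(t,x,Du)&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,x)=u_0(x)&\text{in }\Omega.
\end{cases}
\end{equation}
Here $a$ and $H$ are Carath\'eodory functions such that
\begin{gather}
a(t,x,u,\xi)\cdot\xi\ge\alpha|\xi|^2,\label{A1}\tag{A1}\\
|a(t,x,u,\xi)|\le\beta\,(|u|+|\xi|+g(t,x)),\label{A2}\tag{A2}\\
|H(t,x,\xi)|\le\gamma|\xi|^q,\qquad1<q<2,\label{H}\tag{H}
\end{gather}
where $\alpha,\beta,\gamma>0$, and $g\ge0$ is square integrable on bounded subsets of $Q_T$. On the exponent $\si$ we assume
\begin{equation}\label{ID}\tag{ID}
\text{either}\quad\si>1\ \text{ and }\ \si\ge\si_q,\qquad\text{or}\quad\si=1>\si_q.
\end{equation}
We denote by $\lambda_1>0$ the largest number such that\footnote{The definition in \cite[Section 3.2]{MP} carries an extra factor $\frac12$, so \eqref{long} implies the estimate stated there.}
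\begin{equation}\label{lambda}
\into a(t,x,w,Dw)\cdot Dw\ge\lambda_1\into w^2\qquad\text{for a.e. $t$ and all }w\in H^1_0(\Omega).
\end{equation}

\begin{theorem}\label{general}
Assume \eqref{A1}, \eqref{A2}, \eqref{H}, \eqref{ID}, and let $u_0\in L^\si(\Omega)$.
\begin{enumerate}[(a)]
\item Every weak solution of \eqref{P} satisfies \eqref{short} and \eqref{long}. The constants depend on $N,q,\si,\alpha,\gamma,\Omega$, and $C_1$ also on $\lambda_1$. They depend on $u_0$ only through a number $k_0\ge0$ such that
\begin{equation}\label{k0}
\|(|u_0|-k_0)_+\|_{L^\si(\Omega)}\le\delta,
\end{equation}
where $\delta=\delta(N,q,\si,\alpha,\gamma)>0$ is given by Lemma \ref{key}.
\item If $a=A(t,x)\xi$ and $H$ is convex in $\xi$, there is at most one weak solution.
\item There is at least one weak solution if
\begin{equation}\label{A3}\tag{A3}
(a(t,x,u,\xi)-a(t,x,u,\xi'))\cdot(\xi-\xi')>0\qquad\text{for }\xi\ne\xi'.
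\end{equation}
\end{enumerate}
\end{theorem}

One value of $k_0$ serves for all $u_0$ in a compact subset of $L^\si(\Omega)$, so Theorem \ref{main} is a special case. Parts (a) and (c) give \cite[Theorem 1.2]{MP}. Condition \eqref{A3} is not listed in that statement, but it is assumed in \cite{M}, from which the existence assertion is taken.

Section \ref{sec2} contains the extinction lemma. Parts (a), (b) and (c) are deduced from it in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. For (a) and (b) we need nothing beyond Sobolev's inequality. For (c) we also use three classical facts, stated in Section \ref{sec5}.

\subsection*{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $s_+=\max\{s,0\}$ and $T_n(s)=\max\{-n,\min\{s,n\}\}$. The positive constants $c,C$ may change at each occurrence, and $X\simeq Y$ means $cY\le X\le CY$. Assumption \eqref{ID} is in force throughout.

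\section{Estimates in $L^\si(\Omega)$ above a rising level}\label{sec2}

\subsection{Notion of subsolution}
The estimates use only the following structure.

\begin{definition}\label{sub}
A function $u\in C([0,T);L^\si(\Omega))\cap L^2_{loc}((0,T);H^1_0(\Omega))$ is a \emph{subsolution} if, in the sense of distributions,
\begin{equation}\label{eq}
u_t-\dive F=f,\qquad F\in L^2_{loc}((0,T);L^2(\Omega)^N),\quad f\in L^1_{loc}((0,T);L^1(\Omega)),
\end{equation}
with $F\cdot Du\ge\alpha|Du|^2$ and $f\le\gamma|Du|^q$ almost everywhere.
\end{definition}

If $u$ is a weak solution of \eqref{P}, then $u$ and $-u$ are subsolutions, and so are their forward translates in time. We recall the usual chain rule.

\begin{lemma}\label{chain}
Let $u\in C((0,T);L^1(\Omega))\cap L^2_{loc}((0,T);H^1_0(\Omega))$ satisfy \eqref{eq}. Let $\psi$ be bounded, Lipschitz and piecewise $C^1$, with $\psi(0)=0$, and let $\Psi(s)=\int_0^s\psi$. Suppose that either $z\in C_c^\infty(\Omega)$, or $z=k+bt$ with $k,b\ge0$ and $\psi=0$ on $(-\infty,0]$. Then $w=u-z$ satisfies, for $0<t_1<t_2<T$,
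\[
\into\Psi(w(t_2))+\int_{t_1}^{t_2}\!\!\into\big[\psi'(w)\,F\cdot Dw+z_t\,\psi(w)\big]=\into\Psi(w(t_1))+\int_{t_1}^{t_2}\!\!\into f\,\psi(w).
\]
\end{lemma}

\begin{proof}
Mollify \eqref{eq} in time and test it with $\psi(u^\eps-z)$, which lies in $H^1_0(\Omega)\cap L^\infty(\Omega)$ at each time. This gives the identity for $u^\eps,F^\eps,f^\eps$. As $\eps\to0$, we have $u^\eps\to u$ in $C([t_1,t_2];L^1(\Omega))$, $F^\eps\to F$ in $L^2$ and $f^\eps\to f$ in $L^1$. Along a subsequence, $\psi(u^\eps-z)\to\psi(w)$ boundedly almost everywhere and weakly in $L^2(t_1,t_2;H^1_0(\Omega))$. So every term passes to the limit.
\end{proof}

When $u$ is bounded we may take $z=0$ and $\psi(s)=s$. We call this case the \emph{energy identity}.

\subsection{The extinction lemma}
In this subsection all constants depend only on $N,q,\si,\alpha,\gamma$. In particular, \emph{they do not depend on $\Omega$}.

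\begin{lemma}\label{key}
There is $\delta>0$ with the following property. Let $u$ be a subsolution, let $k\ge0$, and suppose that $\|(u(0)-k)_+\|_\si\le\delta$. Then, for $t\le1$, $t<T$,
\begin{equation}\label{tail}
\into(u(t)-k-3)_+^\si+\iint_{Q_t\cap\{u>k+3\}}|Du|^q\le C\into(u(0)-k)_+^\si.
\end{equation}
Moreover, if $T>1$, then $u(1)\le k+2$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
\step{Step 1. A convex function.}
Put $m=\si$ if $\si>1$, and $m=q-\frac{2-q}N$ if $\si=1$. In the second case $1-\frac1N<m<1$, because $q>1$ and $\si_q<1$. In both cases
\begin{equation}\label{m}
\frac{1+\si-m}{2-q}\le1+\frac\si N,\qquad\si\Big(1-\frac2N\Big)\le m.
\end{equation}
The first relation says that $\si\ge\si_q$ when $\si>1$, and it is an equality when $\si=1$. Define $\Phi$ on $[0,\infty)$ by
\[
\Phi''(s)=(1+s)^{m-2},\qquad\Phi(0)=\Phi'(0)=0.
\]
Then
\begin{equation}\label{size}
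\begin{array}{llll}
\Phi\simeq s^2,&\Phi'\simeq s,&\Phi''\simeq1&\quad\text{for }s\le1,\\[1mm]
\Phi\simeq s^\si,&\Phi'\simeq s^{\si-1},&\Phi''\simeq s^{m-2}&\quad\text{for }s\ge1.
\end{array}
\end{equation}
To keep integrals finite when $\si>2$, we also use the functions $\Phi_n$, $n\ge1$, with $\Phi_n''=\min\{\Phi'',n\}$ and $\Phi_n(0)=\Phi_n'(0)=0$. If $\si\le2$, then $\Phi_n=\Phi$. Set
\[
B=s^2\,\Phi''\,\Phi^{2/N},\qquad B_n=s^2\,\Phi_n''\,\Phi^{2/N}.
\]
We claim that, for $s,p\ge0$, $0<\eta\le1$ and $0\le v\in H^1_0(\Omega)\cap L^\si(\Omega)$, with $C$ independent of $n$,
\begin{gather}
\gamma p^q\,\Phi_n'(s)\le\tfrac\alpha4\,p^2\,\Phi_n''(s)+\tfrac12\Phi_n'(s)+C\,B_n(s),\label{I1}\\
\Phi(s)\le\eta\,\Phi'(s)+C\,\eta^{-4/N}B(s),\label{I2}\\
\into B_n(v)\le C\Big(\into\Phi(v)\Big)^{2/N}\into\Phi_n''(v)|Dv|^2.\label{I3}
\end{gather}

To prove \eqref{I1}, let $R=\Phi_n'/\Phi_n''$. We have $R\le Cs$ for $s\le1$ and $R\le Cs^{1+\si-m}$ for $s\ge1$. This follows from \eqref{size} if $\si\le2$; if $\si>2$, then $\Phi_n''$ is nondecreasing and so $R\le s$. By Young's inequality,
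\[
\gamma p^q\,\Phi_n'-\tfrac\alpha4\,p^2\,\Phi_n''\le C\,\Phi_n''\,R^{\frac2{2-q}}=C\,\Phi_n'\,R^{\frac q{2-q}}.
\]
The right-hand side is at most $\frac12\Phi_n'$ when $s$ is below a small constant $s_0$. For $s\ge s_0$ it is at most $CB_n$, since \eqref{m} and \eqref{size} give $R^{2/(2-q)}\le Cs^{2+2\si/N}\le Cs^2\Phi^{2/N}$.

For \eqref{I2}, convexity gives $\Phi\le s\Phi'\le\eta\Phi'$ when $s\le\eta$. When $s\ge\eta$ we need $\Phi^{1-2/N}\le C\eta^{-4/N}s^2\Phi''$. By \eqref{size}, this reduces to $s^{2-4/N}\le\eta^{-4/N}s^2$ on $[\eta,1]$, and to the second relation in \eqref{m} on $[1,\infty)$.

For \eqref{I3}, the derivative of $s\mapsto s\,\Phi_n''(s)^{1/2}$ is bounded by $C\,\Phi_n''(s)^{1/2}$ in absolute value. Hence $w=v\,\Phi_n''(v)^{1/2}$ belongs to $H^1_0(\Omega)$, and $|Dw|^2\le C\,\Phi_n''(v)|Dv|^2$. Now apply the inequalities of H\"older and Sobolev:
\[
\into w^2\,\Phi(v)^{2/N}\le\|w\|_{\frac{2N}{N-2}}^2\Big(\into\Phi(v)\Big)^{2/N}\le C\,\|Dw\|_2^2\Big(\into\Phi(v)\Big)^{2/N}.
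\]
By monotone convergence, \eqref{I3} also holds without the index $n$.

\step{Step 2. Monotonicity.}
Set
\[
v=(u-k-1-t)_+,\qquad y(t)=\into\Phi(v),\qquad E(t)=\into\big[\alpha\,\Phi''(v)|Dv|^2+\Phi'(v)\big],
\]
and define $E_n$ in the same way from $\Phi_n$. The function $y$ is continuous on $[0,T)$, because $u$ is continuous in $L^\si(\Omega)$. Since $\Phi((s-1)_+)\le Cs^\si$,
\begin{equation}\label{y0}
y(0)\le C\into(u(0)-k)_+^\si\le C\delta^\si.
\end{equation}
Apply Lemma \ref{chain} with $z=k+1+t$ and $\psi(s)=\min\{\Phi_n'(s_+),j\}$. Use the two inequalities in Definition \ref{sub}, and let $j\to\infty$. Monotone convergence gives
\begin{equation}\label{en}
\into\Phi_n(v(t_2))+\int_{t_1}^{t_2}E_n\le y(t_1)+\gamma\int_{t_1}^{t_2}\!\!\into|Dv|^q\,\Phi_n'(v).
\end{equation}
By \eqref{I1} and \eqref{I3} there is a constant $y_*\in(0,1]$ such that
\begin{equation}\label{absorb}
\gamma\into|Dv|^q\,\Phi_n'(v)\le\tfrac12E_n\qquad\text{for a.e. $t$ with }y(t)\le y_*.
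\end{equation}
Suppose that $y\le y_*$ on $[t_1,t_2]$. The integral $\int_{t_1}^{t_2}E_n$ is finite, since $\Phi_n''\le n$. So we may absorb the last term of \eqref{en} and let $n\to\infty$, obtaining
\begin{equation}\label{mono}
y(t_2)+\frac12\int_{t_1}^{t_2}E\le y(t_1).
\end{equation}
By continuity, $t_1=0$ is allowed. Take $\delta$ so small that $y(0)<y_*$. Then \eqref{mono} shows that there is no first time at which $y$ reaches $y_*$. Hence \eqref{mono} holds for all $0\le t_1<t_2<T$, and together with \eqref{absorb} it yields
\[
\into\Phi(v(t))+\gamma\iint_{Q_t}|Dv|^q\,\Phi'(v)\le y(0).
\]
Where $t\le1$ and $u>k+3$ we have $v\ge u-k-2>1$, so that $\Phi(v)\ge c\,v^\si$ and $\Phi'(v)\ge c$. In view of \eqref{y0}, this proves \eqref{tail}.

\step{Step 3. Extinction.}
Let $T>1$ and suppose that $y(1)>0$, so that $0<y\le1$ on $[0,1]$. Put $\theta=\frac2{N+4}$. Integrate \eqref{I2} with $\eta=y^\theta$, for which $\eta^{-4/N}y^{2/N}=\eta$, and use \eqref{I3}:
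\[
y\le\eta\into\Phi'(v)+C\,\eta^{-4/N}y^{2/N}\into\Phi''(v)|Dv|^2\le C\,y^\theta E.
\]
By \eqref{mono}, $y$ is nonincreasing and
\[
y'\le-\tfrac12E\le-c\,y^{1-\theta}\qquad\text{a.e. in }(0,1).
\]
Thus the nonincreasing function $y^\theta$ has derivative at most $-c\theta$, and $y(0)^\theta\ge c\theta$. By \eqref{y0} this is impossible if $\delta$ is small enough. So $y(1)=0$, that is, $u(1)\le k+2$.
\end{proof}

\section{Smoothing and decay}\label{sec3}

From now on $\delta$ is the constant of Lemma \ref{key}. That lemma holds in every bounded domain, so it can be rescaled.

\begin{proposition}\label{scaled}
Let $u$ be a subsolution, $k\ge0$, $0<t<T$ and $0<h\le t^{-N/(2\si_q)}$. Then
\[
\|(u(0)-k)_+\|_\si\le\delta\,h\,t^{\frac N{2\si}}\qquad\Longrightarrow\qquad u(t)\le k+2h\quad\text{a.e. in }\Omega.
\]
\end{proposition}

\begin{proof}
The function $U(s,x)=h^{-1}u(ts,\sqrt t\,x)$ is defined on $(0,T/t)\times t^{-1/2}\Omega$. It solves \eqref{eq} with flux $\tilde F=h^{-1}\sqrt t\,F$ and source $\tilde f=h^{-1}t\,f$, both evaluated at $(ts,\sqrt t\,x)$. We have
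\[
\tilde F\cdot DU\ge\alpha|DU|^2,\qquad\tilde f\le\gamma\,h^{q-1}t^{1-\frac q2}|DU|^q\le\gamma|DU|^q,
\]
so $U$ is a subsolution. The $L^\si$ norm of $(U(0)-k/h)_+$ is at most $\delta$. Lemma \ref{key} gives $U(1)\le k/h+2$.
\end{proof}

We now prove Theorem \ref{general}(a). Let $u$ be a weak solution, let $k_0$ satisfy \eqref{k0}, and write $M(t)=\|u(t)\|_\infty$. Constants may now depend on $\Omega$ and $k_0$, and in Section \ref{asym} on $\lambda_1$. All times are taken smaller than $T$; for finite $T$ the bounds extend to $t=T$ by continuity in $L^\si(\Omega)$. Proposition \ref{scaled} is always applied to both $u$ and $-u$.

\subsection{Regularizing effect}
For $t\le1$ we may take $k=k_0$ and $h=t^{-N/(2\si)}$, because $\si\ge\si_q$. Together with \eqref{tail}, this gives
\[
M(t)\le(k_0+2)\,t^{-\frac N{2\si}},\qquad\|u(t)\|_\si\le(k_0+3)|\Omega|^{1/\si}+C\delta.
\]
Estimate \eqref{short} follows from $\|u\|_r\le\|u\|_\si^{\si/r}\|u\|_\infty^{1-\si/r}$.

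Next, start from a time $t_1$ with $M(t_1)<\infty$, take $k=M(t_1)$ and let $h\to0$. This shows that $M$ is nonincreasing. In particular,
\begin{equation}\label{K}
M(t)\le K:=k_0+2\qquad\text{for }t\ge1.
\end{equation}

\subsection{Behaviour for large times}\label{asym}
We prove \eqref{long} in three steps. We may assume that $M$ never vanishes at the times considered, since $u$ stays zero once it is zero.

\step{Step 1. Decay at some exponential rate.}
Define $\tau$ and $\mu$ by
\[
\delta\,\tau^{\frac N{2\si}}=4|\Omega|^{1/\si},\qquad\mu=\min\Big\{\tfrac14,\ K^{-1}\tau^{-\frac N{2\si_q}}\Big\}.
\]
For $t\ge1$ put $h=\mu M(t)$ and $k=M(t)-4h\ge0$. Then $h\le\tau^{-N/(2\si_q)}$, and
\[
\|(|u(t)|-k)_+\|_\si\le4h|\Omega|^{1/\si}=\delta\,h\,\tau^{\frac N{2\si}}.
\]
Proposition \ref{scaled}, started at time $t$, gives $M(t+\tau)\le k+2h=(1-2\mu)M(t)$. Therefore $M(t)\le Ce^{-ct}$ for $t\ge1$.

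\step{Step 2. The rate $\lambda_1$ in $L^2(\Omega)$.}
Let $J(t)=\into a(t,x,u,Du)\cdot Du$, so that $J\ge\alpha\|Du\|_2^2$ and $J\ge\lambda_1\|u\|_2^2$. The energy identity and H\"older's inequality give, for a.e. $t\ge1$,
\[
\frac12\frac d{dt}\|u\|_2^2+J\le\gamma M^{q-1}\|Du\|_2^q\,\|u\|_2^{2-q}\le\omega(t)\,J,\qquad\omega(t)=Ce^{-ct}.
\]
By Step 1 we can fix $t_0\ge1$, depending only on the constants, such that $\omega(t)\le1$ and $\|u(t)\|_\si\le\delta$ for $t\ge t_0$. For such $t$,
\[
\frac d{dt}\|u\|_2^2\le-2\lambda_1(1-\omega(t))\,\|u\|_2^2.
\]
Since $\omega$ is integrable, $\|u(t)\|_2\le Ce^{-\lambda_1t}$ for $t\ge t_0$.

\step{Step 3. The rate $\lambda_1$ in $L^\infty(\Omega)$.}
For $t\ge t_0$, use Proposition \ref{scaled} on $[t,t+1]$ with $k=0$ and $h=\|u(t)\|_\si/\delta\le1$. With $\nu=\min\{1,2/\si\}$ we get
\[
M(t+1)\le\frac2\delta\,\|u(t)\|_\si\le C\,\|u(t)\|_2^\nu\,M(t)^{1-\nu}.
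\]
So $Z(t)=e^{\lambda_1t}M(t)$ satisfies $Z(t+1)\le CZ(t)^{1-\nu}$. Choose $L\ge C^{1/\nu}$ with $L\ge Ke^{\lambda_1(t_0+1)}$. By \eqref{K}, $Z\le L$ on $[1,t_0+1]$, and $Z(t)\le L$ implies $Z(t+1)\le L$ for $t\ge t_0$. This proves \eqref{long}.\qed

\section{Comparison for linear operators}\label{sec4}

Theorem \ref{general}(b) is contained in the following statement.

\begin{proposition}
Assume \eqref{A1}, \eqref{A2} and \eqref{H}, with $a=A(t,x)\xi$ and $H$ convex in $\xi$. If two weak solutions satisfy $u_1(0)\le u_2(0)$, then $u_1\le u_2$ in $Q_T$.
\end{proposition}

\begin{proof}
For $0<\eps<1$ let $w=u_2+(u_1-u_2)/\eps$. Since $Du_1=\eps Dw+(1-\eps)Du_2$, convexity gives
\[
w_t-\dive(A\,Dw)=\frac{H(t,x,Du_1)-(1-\eps)H(t,x,Du_2)}\eps\le H(t,x,Dw)\le\gamma|Dw|^q.
\]
So $w$ is a subsolution, and $w(0)\le u_2(0)$. Fix $t\in(0,T)$ and $h=t^{-N/(2\si_q)}$, and choose $k$ so large that $\|(u_2(0)-k)_+\|_\si\le\delta ht^{N/(2\si)}$. Proposition \ref{scaled} gives $w(t)\le k+2h$, that is,
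\[
u_1(t)-u_2(t)\le\eps\,(k+2h-u_2(t)).
\]
Neither $k$ nor $h$ depends on $\eps$, and we let $\eps\to0$.
\end{proof}

\section{Existence}\label{sec5}

We use the following classical facts, on a bounded time interval $I$.
\begin{enumerate}[(F1)]
\item Under \eqref{A1}, \eqref{A2} and \eqref{A3}, if $H$ is a \emph{bounded} Carath\'eodory function and $u_0\in L^2(\Omega)$, then \eqref{P} has a solution in $L^2(I;H^1_0(\Omega))\cap C(\overline I;L^2(\Omega))$ \cite[Chapters 2 and 3]{Li}.
\item A sequence which is bounded in $L^2(I;H^1_0(\Omega))$, and whose time derivatives are bounded in $L^1(I;W^{-1,p}(\Omega))$ for some $p\in(1,2]$, is relatively compact in $L^2(I\times\Omega)$ \cite[Corollary 4]{Si}.
\item If $u\in L^2(I;H^1_0(\Omega))$ and $u_t\in L^2(I;H^{-1}(\Omega))+L^1(I\times\Omega)$, then $u\in C(\overline I;L^1(\Omega))$ \cite[Theorem 1.1]{P1}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{general}(c)]
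We may suppose $T=\infty$, setting $a=\alpha\xi$ and $H=0$ at later times.

\step{Step 1. Approximation.}
By (F1) there is a solution $u_n$ on $(0,n)$ with Hamiltonian $T_n(H)$ and datum $T_n(u_0)$. Denote its flux and source by $F_n$ and $f_n$. Lemma \ref{chain}, applied to $\pm u_n$ with $z=n+nt$ and $\psi(s)=T_1(s_+)$, gives $|u_n|\le n+nt$. Hence $u_n$ is continuous in $L^\si(\Omega)$ and is a weak solution. Truncation preserves \eqref{H} and \eqref{k0}. So, by part (a), the $u_n$ are bounded on $(t_1,n)\times\Omega$ for each $t_1>0$, uniformly in $n$.

\step{Step 2. The equation.}
Let $Q=(t_1,t_2)\times\Omega$ with $0<t_1<t_2<\infty$. The energy identity gives
\[
\alpha\iint_Q|Du_n|^2\le C+C\iint_Q|Du_n|^q.
\]
Since $q<2$, the sequences $Du_n$ and $F_n$ are bounded in $L^2(Q)$, and $f_n$ is bounded in $L^{2/q}(Q)$. By (F2) we can pass to a subsequence such that $u_n\to u$ almost everywhere, while $Du_n\rightharpoonup Du$, $F_n\rightharpoonup F$ and $f_n\rightharpoonup f$ weakly in these spaces, for every $Q$. The limit satisfies \eqref{eq} and is bounded on each $Q$. By (F3) it belongs to $C((0,\infty);L^\si(\Omega))$.

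For a.e. $t_1$ we have $u_n(t_1)\to u(t_1)$ in $L^2(\Omega)$. The energy identity for $u_n-u$ and bounded convergence then give
\[
\iint_Q(F_n-F)\cdot D(u_n-u)\le\tfrac12\|u_n(t_1)-u(t_1)\|_2^2+\iint_Q(f_n-f)(u_n-u)\longrightarrow0.
\]
We conclude as Leray and Lions \cite{LL}. Since $D(u_n-u)\rightharpoonup0$ and $a(t,x,u_n,Du)$ converges strongly in $L^2(Q)$, the nonnegative functions
\[
e_n=\big(a(t,x,u_n,Du_n)-a(t,x,u_n,Du)\big)\cdot D(u_n-u)
\]
tend to $0$ in $L^1(Q)$, and along a subsequence almost everywhere. At almost every point, \eqref{A1} and \eqref{A2} then keep $Du_n$ bounded, and \eqref{A3} forces each limit point to be $Du$. So $Du_n\to Du$ almost everywhere. It follows that $F=a(t,x,u,Du)$ and $f=H(t,x,Du)$.

\step{Step 3. The initial datum.}
Let $k\ge k_0$ and $\eps_k=\into(|u_0|-k)_+^\si$, which tends to $0$ as $k\to\infty$. By \eqref{tail}, for $t<1$,
\begin{equation}\label{tailn}
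\into(|u_n(t)|-k-3)_+^\si+\iint_{Q_t\cap\{|u_n|>k+3\}}|Du_n|^q\le C\eps_k.
\end{equation}
Apply Lemma \ref{chain} to $u_n$ with $z\in C_c^\infty(\Omega)$ and $\psi=\arctan$, and put $w=u_n-z$. We have $|\psi|\le2$ and $(1+|u_n|)\psi'(w)\le C_z$. So \eqref{A1}, \eqref{A2}, \eqref{H} and Young's inequality give
\[
f_n\psi(w)-\psi'(w)\,F_n\cdot Dw\le2\gamma|Du_n|^q-\tfrac\alpha2\,\psi'(w)|Du_n|^2+C_z(1+g).
\]
On $\{|u_n|\le k+3\}$ the weight $\psi'(w)$ is bounded away from zero, so the first two terms on the right add up to at most $C_{k,z}$. On the complement we use \eqref{tailn}. Thus
\[
\into\Psi(u_n(t)-z)\le2\|T_n(u_0)-z\|_1+C\eps_k+C_{k,z}\iint_{Q_t}(1+g).
\]
Let $n\to\infty$. By Fatou's lemma, this inequality and the bound for the first term of \eqref{tailn} pass to $u$ for a.e. $t\in(0,1)$, hence for all such $t$ by continuity. As $\Psi$ is $2$-Lipschitz,
\[
\limsup_{t\to0}\into\Psi(u(t)-u_0)\le4\|u_0-z\|_1+C\eps_k.
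\]
The right-hand side can be made arbitrarily small, so $u(t)\to u_0$ in measure. By \eqref{tailn} the functions $|u(t)|^\si$, $0<t<1$, are equi-integrable. Vitali's theorem gives $u(t)\to u_0$ in $L^\si(\Omega)$, and $u$ is a weak solution.
\end{proof}

\end{document}
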